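\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbK{\mathbb{K}}
\def\bbZ{\mathbb{Z}}
\def\bbL{\mathbb{L}}
\def\hom{\underline{\mathrm{hom}}}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\def\as{\mathrm{as}}
\def\Sym{\mathrm{Sym}}
\def\CC{\mathbf{C}}
\def\BB{\mathbf{B}}
\def\Fun{\mathbf{Fun}}
\def\PoCh{\mathbf{PoCh}}
\def\dgAlg{\mathbf{dgAlg}}
\def\AAA{\mathfrak{A}}
\def\LLL{\mathfrak{L}}
\def\CCR{\mathfrak{CCR}}
\def\sk{\vspace{1mm}}

\title{An elementary proof of the rectification theorem\\ for linear homotopy AQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

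\begin{document}
\maketitle

\begin{abstract}
\noindent Bruinsma, Fewster and Schenkel proved that a linear homotopy algebraic quantum field theory (AQFT) on the relative Cauchy evolution category, if it satisfies the homotopy time-slice axiom, is weakly equivalent to an explicit linear theory that satisfies the strict one. This paper gives a short proof of their theorem, for the same strict model, by linear algebra and the Poincar\'e-Birkhoff-Witt theorem. The equivalence follows from three identities for a bilinear pairing, and it already holds before quantization. It is also shown that, with a different Poisson structure, rectification needs no homotopy coherence data at all.
\end{abstract}

\tableofcontents


\section{\label{sec:intro}Introduction and summary}
The relative Cauchy evolution (RCE) of an algebraic quantum field theory (AQFT) measures how observables react to a compactly supported change of the metric \cite{BFV}. It is defined by going around a loop of four Cauchy morphisms, two of which are traversed backwards. A homotopy AQFT, such as linear Yang-Mills theory \cite{BBS}, sends these morphisms only to quasi-isomorphisms, so the loop does not define an automorphism.
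\sk

Bruinsma, Fewster and Schenkel \cite{BFS} solved this problem for linear theories $\AAA=\CCR(\LLL,\tau)$, which are the canonical commutation relation (CCR) quantizations of diagrams of Poisson chain complexes. They unroll the loop to a line, form the homotopy colimit $V=\bbL L_!(\LLL)$ over this line, and equip it with an explicit translation invariant Poisson structure $\tau_\bbL$. Their main result \cite[Theorem 5.4]{BFS} says that $\AAA$ is weakly equivalent to the strict theory defined by $\CCR(V,\tau_\bbL)$. The proof has four ingredients: a rectification theorem for chain complexes, a componentwise check that $\tau_\bbL$ is a chain map, a componentwise construction of a homotopy between two Poisson structures, and the invariance of CCR-algebras under such homotopies. The last of these is \cite[Proposition 5.3 (b)]{BBS}, which rests on an interpolating dg-algebra and on the technical appendix of that paper.
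\sk

Benini, Carmona and Schenkel \cite[Section 4]{BCS} later obtained a Quillen equivalence that strictifies all homotopy AQFTs on this loop, linear or not. They use the Bousfield localized model structures of \cite{Carmona} to reduce the problem to one for chain complexes, and they point out a further route through Hinich's results on $\infty$-localizations and rectification \cite{HinichRect,HinichDK}. The strict model supplied by their equivalence is a derived Kan extension of dg-algebras, so an additional comparison would be needed to arrive at $\CCR(V,\tau_\bbL)$. Their Quillen equivalence is neither used nor reproved here.
\sk

The purpose of this paper is to prove \cite[Theorem 5.4]{BFS} in full, as Theorem \ref{theo:main}, without model categories, $\infty$-categories or spectral sequences. Beyond basic facts about chain complexes over a field, the only input is the Poincar\'e-Birkhoff-Witt theorem. Three observations account for the simplification.
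\begin{itemize}
\item[(1)] Almost all components of the Poisson structure on $V$ are irrelevant. Any invariant pairing that satisfies the three identities \eqref{eqn:normalized}, each of which involves one vertex or one edge, gives a strict model. The comparison homotopy is obtained by contracting the first argument of the pairing (Proposition \ref{propo:criterion}).
\item[(2)] A homotopy between two pairings defines a pairing on an acyclic cone. Adding this cone as an orthogonal summand turns the homotopy into strict Poisson maps (Lemma \ref{lem:cone}). This replaces \cite[Proposition 5.3 (b)]{BBS}, and it shows that the equivalence exists before quantization.
\item[(3)] The four families of coherence maps in \cite{BFS} are the components of one retraction per vertex and one homotopy per edge. In these terms, the chain map property of $\tau_\bbL$ is a one-line identity (Lemma \ref{lem:betaL}).
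\end{itemize}
If one asks only for some suitable Poisson structure on $V$, the argument becomes shorter still. Theorem \ref{theo:strict} provides one that is strictly compatible with $\tau$, so that the coherence data, the comparison homotopy and the cone all disappear.
\sk

The complex $V$, the resolution $Q$ on which pairings are compared, and the structure $\tau_\bbL$ are due to \cite{BFS}, where it is also noted that $\tau_\bbL$ is an antisymmetrization. Lemma \ref{lem:line} is a shortened form of the filtration argument in that paper. Lemma \ref{lem:CCR} is known \cite[Proposition 5.3 (a)]{BBS} and is proved for completeness. The idea of absorbing a homotopy in an acyclic enlargement is used in \cite{BBS} for Heisenberg Lie algebras. The identities \eqref{eqn:normalized} are modeled on the Alexander-Whitney diagonal of an interval.
\sk

The paper is organized as follows. Section \ref{sec:CCR} fixes conventions and proves two lemmas on Poisson chain complexes. Section \ref{sec:linear} treats the underlying chain complexes. Section \ref{sec:Poisson} contains the proof of the main theorem. Section \ref{sec:strict}, which is independent of Section \ref{sec:Poisson}, gives the strictly compatible variant. Appendix \ref{app:formulas} matches the notation and signs with those of \cite{BFS}.


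\section{\label{sec:CCR}Poisson chain complexes and the $\CCR$-functor}
Chain complexes are possibly unbounded and are taken over a field $\bbK$ of characteristic $0$. Over a field, quasi-isomorphisms are homotopy equivalences, so they are preserved by tensor products and by the mapping complexes $\hom$. For homogeneous linear maps we use the conventions
\begin{equation}
\partial\phi=\dd\,\phi-(-1)^{|\phi|}\phi\,\dd\quad,\qquad
(\phi\otimes\psi)(x\otimes y)=(-1)^{|\psi||x|}\,\phi x\otimes\psi y\quad.
\end{equation}
Then $\partial$ obeys the graded Leibniz rule for composites and for tensor products. In particular, if a complex is spanned by the images of homogeneous maps $\psi_i$, then a degree $0$ map $\phi$ out of it is a chain map if and only if $\partial(\phi\,\psi_i)=\phi\,\partial\psi_i$ for all $i$.
\sk

A {\em pairing} on a complex $X$ is a chain map $\beta:X\otimes X\to\bbK$, with no symmetry assumed. Its antisymmetrization is the pairing
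\begin{equation}
\beta^{\as}(x\otimes y):=\tfrac12\big(\beta(x\otimes y)-(-1)^{|x||y|}\beta(y\otimes x)\big)\quad.
\end{equation}
A chain map that preserves pairings also preserves their antisymmetrizations. A {\em Poisson structure} is a pairing with $\tau^{\as}=\tau$. Complexes with a Poisson structure, and the chain maps preserving it, form the category $\PoCh_\bbK$. The functor $\CCR:\PoCh_\bbK\to\dgAlg_\bbK$ sends $(X,\tau)$ to the unital dg-algebra generated by $X$ with the relations
\begin{equation}
xy-(-1)^{|x||y|}\,yx=\tau(x\otimes y)\,1\quad.
\end{equation}
In both categories, a {\em weak equivalence} is a morphism whose underlying chain map is a quasi-isomorphism. Weak equivalences of functors are defined objectwise.

\begin{lem}\label{lem:CCR}
The functor $\CCR$ preserves weak equivalences.
\end{lem}
\begin{proof}
The Poincar\'e-Birkhoff-Witt theorem \cite[Appendix B, Theorem 2.3]{Quillen} states that, for any dg-Lie algebra $\mathfrak g$ in characteristic $0$, the symmetrization map $\Sym(\mathfrak g)\to U(\mathfrak g)$ is an isomorphism of chain complexes. Take $\mathfrak g=X\oplus\bbK z$, where $z$ is a central cycle of degree $0$ and $[x,y]=\tau(x\otimes y)\,z$. Symmetrization commutes with multiplication by $z$, so setting $z=1$ gives an isomorphism of complexes $\Sym(X)\cong\CCR(X,\tau)$ that is natural in $(X,\tau)$. Each $\Sym^n(X)$ is a natural direct summand of $X^{\otimes n}$, hence $\Sym$ preserves quasi-isomorphisms.
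\end{proof}

\begin{lem}\label{lem:cone}
Let $(X,\tau)$ and $(Q,\beta)$ be functors from any category to complexes with pairings, and let $q:Q\to X$ be a natural quasi-isomorphism. Suppose that $\beta-\tau\,(q\otimes q)=\partial\rho$ for a natural map $\rho:Q\otimes Q\to\bbK$ of degree $1$. Then there are weak equivalences of $\PoCh_\bbK$-valued functors
\begin{equation}
(X,\tau^{\as})\ \xrightarrow{\ \sim\ }\ P\ \xleftarrow{\ \sim\ }\ (Q,\beta^{\as})\quad.
\end{equation}
\end{lem}
\begin{proof}
Let $CQ=bQ\oplus cQ$ be the cone on $Q$. Here $b$ and $c$ are the inclusions of two copies of $Q$, of degrees $0$ and $1$, with $\partial b=0$ and $\partial c=b$. This complex is acyclic. Define $\omega:CQ\otimes CQ\to\bbK$ by
\begin{equation}
\omega\,(b\otimes b)=\partial\rho\quad,\qquad
\omega\,(c\otimes b)=\omega\,(b\otimes c)=\rho\quad,\qquad
\omega\,(c\otimes c)=0\quad.
\end{equation}
It is a pairing because $\partial(c\otimes b)=\partial(b\otimes c)=b\otimes b$ and $\partial(c\otimes c)=b\otimes c-c\otimes b$. Give $X\oplus CQ$ the orthogonal sum of $\tau$ and $\omega$. The maps $(\id,0):X\to X\oplus CQ$ and $(q,b):Q\to X\oplus CQ$ are natural quasi-isomorphisms. They pull this pairing back to $\tau$ and to $\tau\,(q\otimes q)+\partial\rho=\beta$, respectively. So we may take $P=(X\oplus CQ,(\tau\oplus\omega)^{\as})$.
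\end{proof}


\section{\label{sec:linear}Rectification of linear observables}
The RCE category $\CC$ has four objects $M_+$, $M_-$, $M$, $M_h$ and four non-identity arrows $i_\pm:M_\pm\to M$ and $j_\pm:M_\pm\to M_h$. Let $\BB\bbZ$ be the group $\bbZ$ viewed as a category with one object. Let $L:\CC\to\BB\bbZ$ send $i_-$ to $1$ and all other arrows to $0$. An object $Y$ with a $\bbZ$-action gives a functor $L^\ast Y=Y\circ L$ on $\CC$. This functor satisfies the {\em strict time-slice axiom}, i.e.\ it sends all arrows to isomorphisms.
\sk

For the rest of the paper, fix a functor $(\LLL,\tau):\CC\to\PoCh_\bbK$ that satisfies the {\em homotopy time-slice axiom}, i.e.\ it sends all arrows to quasi-isomorphisms.
\sk

Let $T$ be the directed graph whose vertices are the pairs $(n,N)$, with $n\in\bbZ$ and $N\in\CC$. It has an edge $(n,a):(n+L(a),N)\to(n,N')$ for each $n$ and each non-identity arrow $a:N\to N'$. Thus $T$ is the line
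\begin{equation}
\cdots\longrightarrow(n-1,M)\xleftarrow{\ i_-\ }(n,M_-)\xrightarrow{\ j_-\ }(n,M_h)\xleftarrow{\ j_+\ }(n,M_+)\xrightarrow{\ i_+\ }(n,M)\longleftarrow\cdots\quad,
\end{equation}
on which $\bbZ$ acts freely by translating $n$. For a vertex $v=(n,N)$ we write $(X_v,\tau_v):=(\LLL(N),\tau_N)$. Whenever an edge $e=(n,a)$ is under discussion, $s$ and $t$ denote its source and target, and $f:=\LLL(a):X_s\to X_t$. So $f$ is a quasi-isomorphism and $\tau_s=\tau_t\,(f\otimes f)$.
\sk

Define a chain complex with $\bbZ$-action by
\begin{equation}\label{eqn:V}
V:=\bigoplus_{v}\iota_vX_v\ \oplus\ \bigoplus_{e}h_eX_{s}\quad,\qquad
\partial\iota_v=0\quad,\qquad\partial h_e=\iota_s-\iota_t\,f\quad.
\end{equation}
Here $\iota_v$ and $h_e$ are the inclusions of the summands, of degrees $0$ and $1$, and $\bbZ$ acts by translating the labels. This is the complex $\bbL L_!(\LLL)$ of \cite{BFS}, see Appendix \ref{app:formulas}. The summands labeled by the vertices and edges of a subgraph $S\subseteq T$ form a subcomplex $V_S$.

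\begin{lem}\label{lem:line}
For non-empty connected subgraphs $S\subseteq S'\subseteq T$, the inclusion $V_S\subseteq V_{S'}$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Suppose that $S'$ is obtained by adding one edge $e$ and one of its endpoints. Then $V_{S'}/V_S$ is the mapping cone of $\id_{X_s}$ or of $-f$, according to whether the new vertex is $s$ or $t$. Both cones are acyclic. The general case follows by iteration, since homology commutes with increasing unions.
\end{proof}

For a vertex $v$, let $Q_v\subseteq V$ be the subcomplex belonging to the subgraph formed by $v$, the edges ending at $v$, and their sources. Define a chain map $q_v:Q_v\to X_v$ and a degree $1$ map $H_v:Q_v\to Q_v$ by
\begin{equation}\label{eqn:qH}
\begin{aligned}
q_v\,\iota_v&=\id\quad,&\qquad q_v\,\iota_s&=f\quad,&\qquad q_v\,h_e&=0\quad,\\
H_v\,\iota_v&=0\quad,& H_v\,\iota_s&=h_e\quad,& H_v\,h_e&=0\quad,
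\end{aligned}
\end{equation}
for all edges $e:s\to v$. Then
\begin{equation}\label{eqn:contraction}
\partial H_v=\id-\iota_v\,q_v\quad,
\end{equation}
because composing either side with $\iota_v$, $\iota_s$ and $h_e$ gives $0$, $\iota_s-\iota_vf$ and $h_e$, respectively. In particular, $q_v$ is a homotopy equivalence.
\sk

No edge of $T$ ends at the source of an edge. Hence, for each edge $e$, we have $Q_s=\iota_sX_s\subseteq Q_t$, and $q_t=f\,q_s$ on $Q_s$. All these constructions commute with translations. It follows that $Q(N):=Q_{(0,N)}$ is a subfunctor of $L^\ast V$ and that the maps $q_{(0,N)}$ are natural in $N$. Together with Lemma \ref{lem:line}, this gives natural quasi-isomorphisms
\begin{equation}\label{eqn:span}
\LLL\ \xleftarrow{\ q\ }\ Q\ \xrightarrow{\ \eta\ }\ L^\ast V\quad,
\end{equation}
where $\eta$ is the inclusion.


\section{\label{sec:Poisson}Poisson structures and the rectification theorem}
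We first isolate the property of a pairing on $V$ that is responsible for rectification.

\begin{defi}
A pairing $\beta$ on $V$ is {\em normalized} if it is $\bbZ$-invariant and
\begin{equation}\label{eqn:normalized}
\beta\,(\iota_v\otimes\iota_v)=\tau_v\quad,\qquad
\beta\,(\iota_t\otimes h_e)=0\quad,\qquad
\beta\,(h_e\otimes\iota_s)=0\quad,
\end{equation}
for all vertices $v$ and all edges $e:s\to t$.
\end{defi}

\begin{propo}\label{propo:criterion}
For every normalized pairing $\beta$ there are weak equivalences
\begin{equation}\label{eqn:zigzag}
(\LLL,\tau)\ \xrightarrow{\ \sim\ }\ P\ \xleftarrow{\ \sim\ }\ (Q,\beta^{\as})\ \xrightarrow{\ \sim\ }\ L^\ast(V,\beta^{\as})
\end{equation}
in $\Fun(\CC,\PoCh_\bbK)$.
\end{propo}
\begin{proof}
Applying $\partial$ to the second identity in \eqref{eqn:normalized} and using the first gives $\beta\,(\iota_t\otimes\iota_s)=\tau_t\,(\id\otimes f)$. By \eqref{eqn:qH}, this equation and those two identities together say that
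\begin{equation}
\beta\,(\iota_v\otimes\id)=\tau_v\,(\id\otimes q_v)\qquad\text{on }X_v\otimes Q_v\quad.
\end{equation}
Define $\rho_v:=\beta\,(H_v\otimes\id)$ on $Q_v\otimes Q_v$. Then \eqref{eqn:contraction} yields
\begin{equation}
\partial\rho_v=\beta-\beta\,(\iota_vq_v\otimes\id)=\beta-\tau_v\,(q_v\otimes q_v)\quad.
\end{equation}
For an edge $e$, we have $\rho_s=0$ since $H_s=0$. The restriction of $\rho_t$ to $Q_s\otimes Q_s$ is zero as well, since $\rho_t\,(\iota_s\otimes\iota_s)=\beta\,(h_e\otimes\iota_s)=0$. By $\bbZ$-invariance, the maps $\rho_{(0,N)}$ are therefore natural in $N$. Lemma \ref{lem:cone} now gives the first two arrows in \eqref{eqn:zigzag}. The third is the inclusion $\eta$ from \eqref{eqn:span}.
\end{proof}

It remains to present the Poisson structure $\tau_\bbL$ of \cite{BFS} as the antisymmetrization of a normalized pairing. Its definition depends on a choice, for each of the four maps $f:X_s\to X_t$, of a chain map $g:X_t\to X_s$ and of maps $\lambda$, $\gamma$, $\xi$ of degrees $1$, $1$, $2$ such that
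\begin{equation}\label{eqn:data}
\partial\lambda=fg-\id\quad,\qquad\partial\gamma=gf-\id\quad,\qquad\partial\xi=f\gamma-\lambda f\quad.
\end{equation}
Such data exist. Indeed, $f$ is a homotopy equivalence, which gives $g$, $\lambda$ and $\gamma$. Then $f\gamma-\lambda f$ is a cycle. Composition with $f$ is a quasi-isomorphism $\hom(X_s,X_s)\to\hom(X_s,X_t)$, so adding a suitable cycle to $\gamma$ makes $f\gamma-\lambda f$ a boundary. We fix an arbitrary choice of the data \eqref{eqn:data}.
\sk

Deleting an edge $e$ cuts $T$ into two half-lines, its {\em source side} and its {\em target side}. Write $V_e^s$ and $V_e^t$ for the corresponding subcomplexes, so that $V=V_e^s\oplus h_eX_s\oplus V_e^t$ as graded vector spaces. Let $Z^v_u:X_u\to X_v$ be the composite along the shortest path from $u$ to $v$, using $f$ for an edge traversed forwards and $g$ for an edge traversed backwards. For each vertex $v$, define $r_v:V\to X_v$ of degree $0$ by
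\begin{equation}\label{eqn:r}
r_v\,\iota_u=Z^v_u\quad,\qquad
r_v\,h_e=\begin{cases}-Z^v_s\,\gamma&\text{if $v$ is on the source side of $e$}\quad,\\ 0&\text{if $v$ is on the target side of $e$}\quad.\end{cases}
\end{equation}
For each edge $e$, define $k_e:V\to X_t$ of degree $1$ by
\begin{equation}\label{eqn:k}
k_e=0\ \text{ on }V_e^s\quad,\qquad k_e=\lambda\,r_t\ \text{ on }V_e^t\quad,\qquad k_e\,h_e=-\xi\quad.
\end{equation}
Finally, define $\beta_\bbL$ and $\tau_\bbL$ on $V\otimes V$ by
\begin{equation}\label{eqn:betaL}
\beta_\bbL\,(\iota_v\otimes\id)=\tau_v\,(\id\otimes r_v)\quad,\qquad
\beta_\bbL\,(h_e\otimes\id)=\tau_t\,(f\otimes k_e)\quad,\qquad
\tau_\bbL:=\beta_\bbL^{\as}\quad.
\end{equation}
Written out in components, this is the definition of $\tau_\bbL$ in \cite{BFS}, see Appendix \ref{app:formulas}.

\begin{lem}\label{lem:betaL}
The map $\beta_\bbL$ is a normalized pairing. In particular, $\tau_\bbL$ is a $\bbZ$-invariant Poisson structure on $V$.
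\end{lem}
\begin{proof}
First, $r_v$ is a chain map, i.e.\ $\partial(r_vh_e)=Z^v_s-Z^v_tf$ for all $e$. If $v$ is on the target side of $e$, both expressions vanish. If $v$ is on the source side, then $Z^v_t=Z^v_s\,g$ and both equal $Z^v_s(\id-gf)$.
\sk

Second, $\partial k_e=f\,r_s-r_t$. On $V_e^s$ we have $r_t=f\,r_s$, so both expressions vanish. On $V_e^t$ we have $r_s=g\,r_t$, so both equal $(fg-\id)\,r_t$. On the remaining summand,
\begin{equation}
(\partial k_e)\,h_e=\partial(k_eh_e)+k_e\,(\iota_s-\iota_tf)=-\partial\xi-\lambda f=-f\gamma=(f\,r_s-r_t)\,h_e\quad.
\end{equation}

The first fact says that $\beta_\bbL\,(\iota_v\otimes\id)$ is a chain map. The second, together with $\tau_s=\tau_t\,(f\otimes f)$, gives
\begin{equation}
\partial\big(\beta_\bbL\,(h_e\otimes\id)\big)=\tau_s\,(\id\otimes r_s)-\tau_t\,(f\otimes r_t)=\beta_\bbL\,(\partial h_e\otimes\id)\quad.
\end{equation}
So $\beta_\bbL$ is a pairing. It is $\bbZ$-invariant by construction, and \eqref{eqn:normalized} follows from $r_v\iota_v=\id$, $r_th_e=0$ and $k_e\iota_s=0$.
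\end{proof}

We can now deduce the rectification theorem \cite[Theorem 5.4]{BFS}.

\begin{theo}\label{theo:main}
Suppose that $(\LLL,\tau):\CC\to\PoCh_\bbK$ satisfies the homotopy time-slice axiom. For any choice of the data \eqref{eqn:data}, set
\begin{equation}
\AAA:=\CCR(\LLL,\tau)\quad,\qquad\AAA^{\mathrm{st}}:=L^\ast\,\CCR\big(\bbL L_!(\LLL),\tau_\bbL\big)\quad.
\end{equation}
Then $\AAA$ satisfies the homotopy time-slice axiom, $\AAA^{\mathrm{st}}$ satisfies the strict time-slice axiom, and the two are connected by a zig-zag of weak equivalences in $\Fun(\CC,\dgAlg_\bbK)$. The zig-zag can be taken to be the image under $\CCR$ of a zig-zag of three weak equivalences in $\Fun(\CC,\PoCh_\bbK)$.
\end{theo}
\begin{proof}
The claim about $\AAA$ follows from Lemma \ref{lem:CCR}, and the claim about $\AAA^{\mathrm{st}}$ holds for every pullback along $L$. By Lemma \ref{lem:betaL} and Proposition \ref{propo:criterion}, the zig-zag \eqref{eqn:zigzag} for $\beta=\beta_\bbL$ connects $(\LLL,\tau)$ to $L^\ast(V,\tau_\bbL)$. Apply $\CCR$ to it and use Lemma \ref{lem:CCR}.
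\end{proof}

\begin{rem}
The version with $\ast$-involutions \cite[Remark 5.5]{BFS} follows in the same way. Take $\bbK=\mathbb R$ and apply the $\ast$-algebra valued CCR-functor to \eqref{eqn:zigzag}. The dg-algebra underlying its value on $(X,\tau)$ is $\CCR(X\otimes\mathbb C,\mathrm{i}\,\tau)$, so Lemma \ref{lem:CCR} applies over $\mathbb C$.
\end{rem}


\section{\label{sec:strict}Rectification without homotopy coherence data}
The data \eqref{eqn:data} were needed above only because they occur in the definition of $\tau_\bbL$. If the Poisson structure on $V$ may be chosen freely, the following argument replaces both Lemma \ref{lem:cone} and the whole of Section \ref{sec:Poisson}.

\begin{theo}\label{theo:strict}
There is a $\bbZ$-invariant Poisson structure $\sigma$ on $V$ that restricts to $\tau_v\,(q_v\otimes q_v)$ on every $Q_v$. Consequently, \eqref{eqn:span} induces weak equivalences
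\begin{equation}
\CCR(\LLL,\tau)\ \xleftarrow{\ \sim\ }\ \CCR(Q,\sigma)\ \xrightarrow{\ \sim\ }\ L^\ast\,\CCR(V,\sigma)\quad.
\end{equation}
\end{theo}
\begin{proof}
By \eqref{eqn:V}, the graded vector space $V\otimes V$ is a direct sum of blocks, labeled by ordered pairs of vertices or edges of $T$. Let $D:=\sum_tQ_t\otimes Q_t$, where $t$ runs over the targets of edges. This is a $\bbZ$-invariant subcomplex, and each of its terms is a sum of blocks. Two different terms share a block only if they are consecutive along $T$. They then intersect in $Q_s\otimes Q_s$, where $s$ is the vertex between them. On this intersection, both pairings $\tau_t\,(q_t\otimes q_t)$ restrict to $\tau_s\,(q_s\otimes q_s)$. So these pairings glue to a $\bbZ$-invariant chain map $D\to\bbK$. Extend it by zero on all other blocks to a $\bbZ$-invariant linear map $\beta_0:V\otimes V\to\bbK$.
\sk

The inclusions $Q_s^{\otimes2}\subseteq Q_t^{\otimes2}\subseteq V^{\otimes2}$ are quasi-isomorphisms by Lemma \ref{lem:line}. Build $D$ from a single term by adding adjacent terms one at a time. Each successive quotient has the form $Q_t^{\otimes2}/Q_s^{\otimes2}$ and is acyclic. Hence the initial term includes quasi-isomorphically into both $D$ and $V^{\otimes2}$, and so $W:=V^{\otimes2}/D$ is acyclic.
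\sk

Let $\theta$ be the action of $1\in\bbZ$ on $W$. The labels of the blocks have infinite orbits, so $\theta-\id$ is injective. Its cokernel $W_\bbZ$ is therefore acyclic, and so is $\hom(W_\bbZ,\bbK)$. The latter is the complex of $\bbZ$-invariant linear forms on $V\otimes V$ that vanish on $D$. It contains the cycle $\partial\beta_0$, hence it contains an element $\beta_1$ of degree $0$ with $\partial\beta_1=\partial\beta_0$. Then $\sigma:=(\beta_0-\beta_1)^{\as}$ has the required properties. The last statement follows from Lemma \ref{lem:CCR}.
\end{proof}

For both $\tau_\bbL$ and $\sigma$, the RCE automorphism of the strict model is the image under $\CCR$ of the translation of $V$ by $1\in\bbZ$.


\appendix
\section{\label{app:formulas}Comparison of conventions}
This appendix confirms that \eqref{eqn:V} and \eqref{eqn:betaL} are the objects defined in \cite{BFS}, including signs. The generators of $\bbL L_!(\LLL)$ used there correspond to
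\begin{equation}
(v,x):=\iota_vx\quad,\qquad(e,x):=(-1)^{|x|}\,h_ex\quad.
\end{equation}
In this notation, \eqref{eqn:V} reads $\dd(v,x)=(v,\dd x)$ and $\dd(e,x)=(e,\dd x)+(-1)^{|x|}\big((s,x)-(t,fx)\big)$. This is the total differential of \cite[Section 4]{BFS}.
\sk

Let primes refer to a second edge $e':s'\to t'$, and put
\begin{equation}
\Lambda^e_u:=k_e\,\iota_u\quad,\qquad\Gamma^v_{e'}:=-r_v\,h_{e'}\quad,\qquad\Xi^e_{e'}:=-k_e\,h_{e'}\quad.
\end{equation}
By \eqref{eqn:r} and \eqref{eqn:k}, these maps vanish except in the following cases:
\begin{itemize}
\item $\Lambda^e_u=\lambda\,Z^t_u$ if $u$ is on the target side of $e$;
\item $\Gamma^v_{e'}=Z^v_{s'}\,\gamma'$ if $v$ is on the source side of $e'$;
\item $\Xi^e_{e'}=\lambda\,Z^t_{s'}\,\gamma'$ if $e'$ is on the target side of $e$ and $e$ is on the source side of $e'$;
\item $\Xi^e_e=\xi$.
\end{itemize}
So they are the maps with the same names in \cite[Appendix C]{BFS}. Since pairings vanish outside total degree $0$, and the $\tau_v$ are graded antisymmetric, \eqref{eqn:betaL} expands to
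\begin{subequations}
\begin{align}
2\,\tau_\bbL\big((v,x)\otimes(u,y)\big)&=\tau_v(x\otimes Z^v_uy)+\tau_u(Z^u_vx\otimes y)\quad,\\
2\,\tau_\bbL\big((e,x)\otimes(u,y)\big)&=\tau_t(fx\otimes\Lambda^e_uy)+(-1)^{|y|}\,\tau_u(\Gamma^u_ex\otimes y)\quad,\\
2\,\tau_\bbL\big((v,x)\otimes(e',y)\big)&=(-1)^{|x|}\big(\tau_v(x\otimes\Gamma^v_{e'}y)+(-1)^{|y|}\,\tau_{t'}(\Lambda^{e'}_vx\otimes f'y)\big)\quad,\\
2\,\tau_\bbL\big((e,x)\otimes(e',y)\big)&=(-1)^{|x|+1}\big(\tau_t(fx\otimes\Xi^e_{e'}y)-\tau_{t'}(\Xi^{e'}_ex\otimes f'y)\big)\quad.
\end{align}
\end{subequations}
In each line the first term, with its prefactor, is the value of $\beta_\bbL$, and the second comes from antisymmetrization. These are the four formulas that define $\tau_\bbL$ in \cite[Section 5]{BFS}.


\end{document}
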